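# Cycle Packing on Unit Disk Graphs and Fat Objects without a Representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cycle Packing problem, which asks whether a graph with $n$ vertices and $m$ edges has $k$ vertex-disjoint cycles. An and Oh [SoCG 2024] solved it in $2^{O(\sqrt k)}n^{O(1)}$ time for a unit disk graph given together with its disks. We give a deterministic algorithm that reads only the graph and takes $2^{O(\sqrt k)}+O(n+m)$ time. It applies to all intersection graphs of similarly sized connected fat objects in the plane. More generally, it applies to all graphs that exclude a fixed induced minor and whose balls of radius two have bounded independence number.

## 1 Introduction

An instance of Cycle Packing consists of an undirected graph $G$ and an integer $k$, and the question is whether $G$ contains $k$ pairwise vertex-disjoint cycles. On general graphs it can be solved in $2^{O(k\log^2k/\log\log k)}n^{O(1)}$ time [20]. The problem also resists treewidth methods: there is no $2^{O(w)}n^{O(1)}$-time algorithm for graphs of pathwidth $w$ unless FPT = W[1] [23], see also [7].

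Topology allows faster algorithms. The time drops to $2^{O(\sqrt k)}n^{O(1)}$ on planar graphs [6] and on minor-free graphs [10], and to $2^{O(\sqrt k\log k)}n^{O(1)}$ on map graphs [15]. For unit disk graphs, Fomin et al. obtained the exponents $O(k^{0.75}\log k)$ [13] and later $O(\sqrt k\log k)$ [14]. An and Oh [1] reached $2^{O(\sqrt k)}n^{O(1)}$, and a dynamic version appears in [3].

The algorithm of An and Oh has two restrictions. First, it needs the disks, and recognizing unit disk graphs is $\exists\mathbb R$-complete [16]. Algorithms that read only the graph are known for many other problems on fat objects [4], including Feedback Vertex Set on unit disk graphs [2] and, recently, Hamiltonian Cycle [22]. As far as we know, none achieves the exponent $O(\sqrt k)$ for Cycle Packing. Second, it needs a drawing in which every crossing of two edges creates a triangle. This already fails for similarly sized rectangles: three horizontal and three vertical $2\times10$ rectangles can form $K_{3,3}$, which is neither planar nor has a triangle.

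**Our Result.** We remove both restrictions. Call a graph *$b$-local* if, for every vertex $v$, the vertices within distance two of $v$ include no independent set of size $b+1$.

**Theorem 1.** *Fix a graph $H$ and an integer $b$. Given a $b$-local graph $G$ without $H$ as an induced minor, and an integer $k$, one can decide deterministically in $2^{O(\sqrt k)}+O(n+m)$ time whether $G$ has $k$ vertex-disjoint cycles. If it does, they can be found in $2^{O(\sqrt k)}+O((n+m)\log n)$ time.*

**Corollary 2.** *For every fixed $\beta$, these bounds hold for intersection graphs of path-connected sets in the plane, each containing a disk of radius $1$ and contained in a disk of radius $\beta$. In particular, they hold for unit disk graphs. No representation is required.*

Membership in the graph class is a promise and is not tested. Theorem 1 covers every class treated in [1], as well as nongeometric ones such as bounded-degree graphs with an excluded induced minor. In Appendix A we show that dropping locality has a serious cost: on disk graphs with arbitrary radii, Cycle Packing encodes satisfiability with only linear blow-up.

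We do not lower the exponent $O(\sqrt k)$ for unit disk graphs given with their disks. That exponent was called optimal in [1] on the basis of the exponential-time hypothesis. The hypothesis has since been reported to be false (see [25] and its references), so we claim no optimality, and nothing below depends on it.

## 2 Overview of Our Algorithm

### 2.1 Standard Approach and Main Obstacles

The usual plan is to group the vertices into dense clusters and to cut the graph along few clusters. A dynamic program then records which edges of the solution cross a cut, and how the solution pairs them up on one side. Three things go wrong in our setting.

**First issue.** We cannot see grid cells. The substitute from [4] is a partition into classes of bounded independence number. These classes need not be cliques, so even packing cycles inside one class requires an algorithm.

**Second issue.** The paths of a solution may cross. In [1], crossings are limited by trading them for triangles, but our graphs may have no triangles.

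**Third issue.** A cut crossed by $w$ edges admits $2^{\Theta(w\log w)}$ pairings. Catalan-type bounds reduce this number by ordering the edges along a boundary curve, and we have no curve.

### 2.2 Our Methods

**Exchanges in place of cliques.** A Ramsey argument shows that, inside a class, local search with exchanges of constant size finds a maximum packing. The same argument gives an optimal solution whose cycles between classes use $O(1)$ vertices of each class.

**Few contacts between cycles.** We show that any $s$ disjoint subpaths of those cycles are joined by only $O(s)$ edges. Otherwise their union contains more than $s$ disjoint cycles, and the solution is not optimal. This argument needs neither a drawing nor triangles.

**A connected guide in place of a curve.** We arrange the cuts so that the unprocessed side is always connected, and shrink that side to a connected *guide* with $O(w)$ vertices and bounded degree. Because contacts are few, the guide together with the correct pairing has small separators. Up to isomorphism there are only $2^{O(w)}$ such graphs, and a connected guide embeds in each of them in only $2^{O(w)}$ ways. This leaves $2^{O(w)}$ candidate pairings.

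## 3 Preliminaries

Graphs are finite and simple, and are given by adjacency lists. A *packing* is a set of vertex-disjoint cycles, and $\nu(G)$ is the maximum size of a packing. Two disjoint vertex sets *touch* if an edge joins them. A *model* of $H$ is a family of disjoint connected sets $Z_x$, $x\in V(H)$, such that $Z_x$ and $Z_y$ touch exactly when $xy\in E(H)$. A graph is *$H$-free* if it has no model of $H$, that is, if $H$ is not an induced minor of it. Deleting vertices and contracting edges preserve this property.

Subdividing the edges of $H$ and increasing $b$ only enlarge the class in Theorem 1. We therefore assume that $b\ge5$ and that $H$ is obtained from some graph by subdividing each edge once. Hidden constants depend on $H$ and $b$.

### 3.1 Local Graphs and Their Classes

The following observation reduces Corollary 2 to Theorem 1.

**Observation 3.** *The graphs in Corollary 2, and the graphs with the icf-property and a map considered in [1], are $O(1)$-local and exclude the once-subdivided $K_5$ as an induced minor.*

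*Proof.* In Corollary 2, the objects within distance two of a vertex lie in a disk of radius $5\beta$, so at most $25\beta^2$ of them are pairwise disjoint. In a graph with a map, the vertices within distance two of a vertex lie in $O(1)$ cells, and each cell induces a clique.

Both kinds of graphs have a drawing in which two vertex-disjoint edges touch whenever their curves meet. For intersection graphs, draw the edge $uv$ inside the union of the objects $u$ and $v$. For the graphs of [1], the icf-property says that three ends of any two crossing edges form a triangle.

Suppose there is a model of the subdivided $K_5$. Pick a vertex in each of the five sets $Z_x$ of the original vertices, and join each pair by a path in $Z_x\cup Z_{xy}\cup Z_y$. This maps $K_5$ continuously into the plane. By van Kampen's theorem [24], the images of two disjoint edges of $K_5$ meet. The two corresponding paths then touch, contrary to the definition of a model. ∎

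We use the greedy partition of de Berg et al. [4].

**Lemma 4.** *A $b$-local graph can be partitioned in polynomial time into connected sets, called classes, each having independence number at most $b$ and touching at most $\Delta:=b^2$ other classes.*

*Proof.* Take a maximal independent set of *centers*, and put every other vertex in the class of an adjacent center. Each class is connected and has independence number at most $b$.

Fix a center $v$, and let $A$ be a maximal independent subset of the ball of radius two around $v$. Then $|A|\le b$, and every vertex within distance three of $v$ is within distance two of $A$. Hence at most $b^2$ centers are within distance three of $v$. They include the centers of all classes touching the class of $v$. ∎

Let $Q$ be the graph obtained by contracting each class. If $G$ is $H$-free, then so is $Q$.

### 3.2 Separators

The next theorem was stated by Korhonen and Lokshtanov [18]. Their proof had a gap, which was repaired by Davies, Rzążewski, Spalding-Jamieson and Walczak [8]; see the account in [21].

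**Theorem 5 ([8, 18]).** *Every $H$-free graph with $m$ edges has a set of $O(\sqrt m+1)$ vertices whose removal leaves no component with more than two thirds of the vertices.*

Dvořák and Norin [12] proved that a graph has treewidth $O(a)$ if all its subgraphs have such separators of size at most $a$. Thus every $H$-free graph $J$ satisfies
$$\operatorname{tw}(J)=O\big(\sqrt{|V(J)|+|E(J)|}\big).\tag{1}$$
A tree decomposition of width $O(\operatorname{tw}(J))$ can be computed in $2^{O(\operatorname{tw}(J))}|V(J)|$ time [17]. We also use the standard fact that, for any nonnegative vertex weights, some bag of a tree decomposition has the property that each component left by its removal carries at most half of the total weight.

A *blow-up* of a graph replaces every vertex by a nonempty clique, and every edge by all edges between the two cliques.

**Lemma 6.** *A blow-up of an $H$-free graph $J$ is $H$-free.*

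*Proof.* Project a model of $H$ in the blow-up to connected sets $Y_x$ in $J$. If $x$ and $y$ are distinct and nonadjacent, then $Y_x$ and $Y_y$ are disjoint and do not touch. For a subdivision vertex $e$ with neighbors $x,y$, the set $Y_x\cup Y_e\cup Y_y$ is connected. Replace $Y_e$ by the interior of a shortest $Y_x$–$Y_y$ path in this set. The new set is a nonempty connected subset of $Y_e$ that avoids and touches both $Y_x$ and $Y_y$. Doing this for all $e$ gives a model of $H$ in $J$. ∎

Call a graph *$a$-separable* if every subgraph with $s\ge2$ vertices can be split into two sides, each with at most $2s/3$ vertices, with at most $a\sqrt s$ edges between them.

**Lemma 7.**

1. *For every $D$ there is an $a$ with the following property. If $J$ has maximum degree at most $D$ and is a subgraph of an $H$-free graph in which any $s$ vertices span at most $Ds$ edges, then $J$ is $a$-separable.*
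2. *For every $r\ge1$, an $a$-separable graph with $s$ vertices has at most $6as/\sqrt r$ edges whose removal leaves components with at most $r$ vertices.*

*Proof.* By (1), a subgraph of $J$ with $s\ge2$ vertices has a set $Z$ of $O(\sqrt s)$ vertices whose removal leaves components of size at most $s/2$. Regard these components and the single vertices of $Z$ as pieces. If some piece has size at least $s/3$, let it be one side. Otherwise add pieces to one side until its size reaches $s/3$. Every edge between the sides has an end in $Z$, which proves the first statement.

For the second, split recursively while a part has more than $r$ vertices, as in [19]. When a part of size $t$ is split, charge $a/\sqrt t$ to each of its vertices. A vertex pays at most $(a/\sqrt r)\sum_{j\ge0}(2/3)^{j/2}<6a/\sqrt r$. ∎

## 4 Connected Ordering of Small Weighted Width

Let $G$ be connected, $b$-local and $H$-free. For an ordering $X_1,\dots,X_N$ of its classes and $1\le i\le N+1$, put
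$$I_i=X_i\cup\dots\cup X_N,\qquad O_i=V(G)\setminus I_i .$$
Let $\partial_i$ be the set of classes incident to an edge between $I_i$ and $O_i$. The next lemma is a weighted analogue of a connected path decomposition [9]. The logarithmic weights, and their treatment by blow-ups, come from [4].

**Lemma 8.** *In $2^{O(\sqrt n)}$ time one can order the classes so that every nonempty $O_i$ is connected and $\sum_{X\in\partial_i}\log_2(|X|+1)=O(\sqrt n)$ for every $i$.*

*Proof.* Give a class $X$ the weight
$$w(X)=\sum_{Y\in N_Q[X]}\lceil\log_2(|Y|+1)\rceil ,$$
and put $\mu(U)=\sum_{X\in U}w(X)^2$ for a set $U$ of classes. Since $Q$ has bounded degree, the Cauchy–Schwarz inequality gives $\mu(V(Q))=O(n)$.

Let $U$ be connected in $Q$. Blow up each $X\in U$ to a clique of size $w(X)$. The result has $O(\mu(U))$ vertices and edges and is $H$-free by Lemma 6. By (1), we can compute a tree decomposition of it of width $O(\sqrt{\mu(U)})$ in $2^{O(\sqrt n)}$ time.

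Replace each bag by the set of classes whose entire clique it contains. Since every clique lies in some bag, this is a tree decomposition of $Q[U]$. One of its bags is a nonempty set $Z$ such that $w(Z)\le\kappa\sqrt{\mu(U)}$ for a constant $\kappa$, and every component $U'$ of $Q[U]-Z$ has $\mu(U')\le\mu(U)/2$.

We now order $U$ recursively, starting from any prescribed class, so that

- every prefix is connected, and
- the edges of $Q[U]$ leaving a prefix are covered by a set of classes of weight at most $4\kappa\sqrt{\mu(U)}$.

Call the components of $Q[U]-Z$ and the single classes of $Z$ *parts*. First list the part containing the prescribed class, in its recursive order from that class. Then repeatedly choose an unlisted class adjacent to a listed one, and append its whole part, in the recursive order from the chosen class.

All prefixes are connected. A prefix splits at most one part, and every edge between different parts has an end in $Z$. So the edges leaving the prefix have a cover of weight at most $\kappa\sqrt{\mu(U)}+4\kappa\sqrt{\mu(U)/2}\le4\kappa\sqrt{\mu(U)}$.

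Apply this to $U=V(Q)$, which takes $O(N)$ recursive calls. Every class of $\partial_i$ belongs to the cover or is adjacent to it, so the definition of $w$ gives the stated bound. ∎

## 5 Properties of Vertex-Disjoint Cycles

We first record the form of Ramsey's theorem that replaces cliques.

**Lemma 9.** *For every $L$ there is an $R_L$ with the following property. Consider $R_L$ pairwise disjoint $L$-tuples of distinct vertices such that, for every position $p$, the $p$-th entries include no independent set of size $b+1$. Then there are three tuples whose $p$-th entries form a triangle for every $p$.*

*Proof.* Color a pair of tuples by the first position in which their entries are nonadjacent, or by $0$ if there is none. No color $p\ge1$ has a monochromatic clique of size $b+1$. For large $R_L$, Ramsey's theorem gives a triangle of color $0$. ∎

Any $t$ vertices of an induced cycle include an independent set of size $\lfloor t/2\rfloor$. Hence an induced cycle has at most $\ell:=2b+1$ vertices in any set of independence number at most $b$.

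**Exchange property.** The next lemma resolves the first issue.

**Lemma 10.** *A maximum packing in a graph of independence number at most $b$ can be computed in polynomial time.*

*Proof.* The vertex set of every cycle contains an induced cycle, so we consider only packings of induced cycles. These have length at most $\ell$. We show that a nonmaximum packing $\mathcal P$ can be improved by removing $j=O(1)$ cycles and adding $j+1$. The lemma follows by trying all such exchanges repeatedly.

Suppose that $\mathcal P$ has $R_4$ cycles of length at least four, and take four vertices from each. By Lemma 9, three of these cycles can be replaced by four triangles. So assume that all but $O(1)$ cycles of $\mathcal P$ are triangles.

Choose a packing $\mathcal Q$ of induced cycles with $|\mathcal Q|>|\mathcal P|$ that maximizes $|\mathcal P\cap\mathcal Q|$. It suffices to show that $\mathcal P\setminus\mathcal Q$ has $O(1)$ triangles. For such a triangle $C$, let $U_C$ consist of $V(C)$ and the vertices of all cycles of $\mathcal Q$ that meet $C$. Those cycles are not in $\mathcal P$, and no other cycle of $\mathcal Q$ meets $U_C$. We have $|U_C|\le3\ell$, and each vertex lies in at most $\ell$ of the sets $U_C$.

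If there are sufficiently many triangles, we can therefore choose, for some $L\le3\ell$, a family of $R_L$ pairwise disjoint sets $U_C$ of size $L$. Order each of them with the vertices of $C$ first. Lemma 9 gives three sets $U_{C_1},U_{C_2},U_{C_3}$ whose $p$-th entries form a triangle for every $p$.

Their union has $3L$ vertices, so it contains at most $L$ cycles of $\mathcal Q$. Replace these cycles by $C_1,C_2,C_3$ and the $L-3$ triangles at positions $4,\dots,L$. The packing does not shrink, and it shares more cycles with $\mathcal P$. This contradicts the choice of $\mathcal Q$. ∎

**Bounded packedness property.** Let $G$ be $b$-local and $H$-free. A cycle is *intra-class* if it lies in one class, and *inter-class* otherwise. Fix a maximum packing $\Gamma$ with the fewest inter-class cycles and, subject to this, the smallest total length. Its cycles are induced. The following lemma adapts the packedness argument of [1].

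**Lemma 11.** *There is a constant $c$ such that each class contains at most $c$ vertices of inter-class cycles of $\Gamma$.*

*Proof.* Suppose that $(\Delta+1)^2R_3$ inter-class cycles meet a class $X$. On each, choose three consecutive vertices with the middle one in $X$. For $R_3$ of these triples, the first vertices lie in a common class, and so do the last vertices. By Lemma 9, three of the cycles can be replaced by three intra-class triangles, contrary to the choice of $\Gamma$. Each cycle has at most $\ell$ vertices in $X$, so $c=(\Delta+1)^2R_3\ell$ suffices. ∎

**Few-contacts property.** For the second issue we need a linear bound of Erdős–Pósa type.

**Lemma 12.** *For every $D$ there is a $\gamma$ such that every $H$-free graph $W$ of maximum degree at most $D$ satisfies $|E(W)|-|V(W)|\le\gamma\,\nu(W)$.*

*Proof.* Repeatedly delete a vertex of degree at most one, or contract an edge at a degree-two vertex that is in no triangle. These steps preserve the hypotheses and $\nu$, and they do not decrease $|E|-|V|$. If nothing remains, we are done. Otherwise let $s$ vertices remain. Since $|E|\le Ds/2$, it suffices to show that $\nu=\Omega(s)$.

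Suppose that at least $s/2$ vertices have degree two. Each lies in a triangle, so each is in, or adjacent to, any maximal packing of triangles. Hence $\nu\ge s/(6(D+1))$.

Otherwise $|E|\ge5s/4$. By Lemma 7, we can delete at most $s/8$ edges so that all components have at most $r$ vertices, for a constant $r$. Afterwards $|E|-|V|\ge s/8$. A component contributes at most $Dr/2$ to this difference, and it contributes a positive amount only if it has a cycle. Hence $\nu\ge s/(4Dr)$. ∎

**Lemma 13.** *For any $s$ pairwise disjoint subpaths of inter-class cycles of $\Gamma$, only $O(s)$ edges of $G$ join different subpaths.*

*Proof.* Let $W$ be the subgraph induced by the vertices of the subpaths. It is $H$-free, and by Lemma 11 its maximum degree is at most $c(\Delta+1)$. At most $s$ cycles of $\Gamma$ meet $W$, and we could replace them by any packing of $W$. Since $\Gamma$ is maximum, $\nu(W)\le s$. Lemma 12 gives $|E(W)|\le|V(W)|+\gamma s$, and the subpaths themselves account for $|V(W)|-s$ of these edges. ∎

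**Sparse property.** The *reduction* $G'$ of $G$ is obtained in linear time as follows.

1. Repeatedly delete vertices of degree at most one.
2. Contract every component that is a cycle to a triangle.
3. For every maximal path of more than six degree-two vertices, keep its first three and last three vertices, and join the two halves by an edge.

Then $\nu(G')=\nu(G)$, and a packing of $G'$ lifts to $G$ in linear time. The next lemma extends the sparse property of [1].

**Lemma 14.** *If $G$ is $b$-local and $H$-free, then so is $G'$, and $|V(G')|\le\lambda\,\nu(G)$ for a constant $\lambda$.*

*Proof.* The graph $G'$ is an induced minor of $G$, so it is $H$-free. If a path of length at most two from $v$ uses a new edge, then the ball of radius two around $v$ has at most $5\le b$ vertices. Every other such ball is contained in the corresponding ball of $G$, and independent sets of $G'$ are independent in $G$. So $G'$ is $b$-local.

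Write $\nu=\nu(G')$. Let $Z$ be the vertex set of a maximal packing of triangles, so that $|Z|\le3\nu$, and put $W=G'-Z$. Since $W$ is triangle-free, its maximum degree is at most $b$. By Lemma 9 with $L=1$, each vertex of $Z$ has fewer than $R_1$ neighbors in $W$. Thus the number $e(Z,W)$ of edges between $Z$ and $W$ is $O(\nu)$. By Lemma 12,
$$\sum_{v\in V(W)}(\deg_{G'}v-2)=2\big(|E(W)|-|V(W)|\big)+e(Z,W)=O(\nu).$$
All terms are nonnegative. So the set $Y$ of vertices of $W$ with degree at least three in $G'$ has total degree $O(\nu)$. The other vertices of $W$ form paths of at most six vertices, each joined by an edge to $Y\cup Z$. There are $O(\nu)$ such edges, and the bound follows. ∎

## 6 Counting Pairings without a Boundary Curve

This section supplies our replacement for the Catalan bound. It uses the known principle that graphs with small separators have descriptions of linear length [5, 11].

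**Lemma 15.** *Fix $a$ and $D$, and let $F$ be a connected graph with $s$ vertices. In $2^{O(s)}$ time one can list all matchings $M$ of nonadjacent pairs of $F$, possibly among others, for which $F+M$ is $a$-separable and has maximum degree at most $D$.*

*Proof.* Define lists $\mathcal L_t$ of graphs on $t$ vertices. The list $\mathcal L_1$ contains the one-vertex graph. For $t\ge2$, choose $t_1+t_2=t$ with $t_1,t_2\le2t/3$, take one graph from each of $\mathcal L_{t_1}$ and $\mathcal L_{t_2}$, and add at most $a\sqrt t$ edges between them in all possible ways. By induction, $\mathcal L_t$ contains an isomorphic copy of every $a$-separable graph on $t$ vertices.

The split and the added edges can be chosen in at most $t(t^2+1)^{a\sqrt t}\le2^{a't^{3/4}}$ ways, for a constant $a'$. Hence
$$\log_2|\mathcal L_t|\le a't^{3/4}+\max_{t_1,t_2}\big(\log_2|\mathcal L_{t_1}|+\log_2|\mathcal L_{t_2}|\big).$$
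Unroll this recurrence, charging $a't^{-1/4}$ to each vertex of a part of size $t$. The charges to a vertex are bounded by a geometric series with sum $O(1)$. So $\mathcal L_s$ has size $2^{O(s)}$ and can be built in that time.

Fix a rooted spanning tree of $F$. For each $J\in\mathcal L_s$ of maximum degree at most $D$, enumerate the bijections $\varphi:V(F)\to V(J)$ that map tree edges to edges. There are $s$ choices for the root and at most $D$ for each later vertex. Output $\varphi^{-1}(E(J))\setminus E(F)$ whenever it is a matching. If $F+M$ is as in the statement, an isomorphism from $F+M$ to a member of $\mathcal L_s$ is among the enumerated maps, and it yields $M$. ∎

To apply this lemma we need a small connected graph on the far side of a cut.

**Lemma 16.** *Let $K$ be a connected graph of maximum degree at most $\Delta$, and let $B$ be a nonempty set of terminal vertices. In polynomial time one can find a model in $K$ of a connected graph $F$ with at most $4|B|$ vertices and maximum degree at most $\Delta$. Every terminal lies in a set of the model, and no set contains two terminals.*

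*Proof.* Repeatedly delete a nonterminal that is not a cut vertex, or contract a nonterminal of degree two into a neighbor, which keeps its status. Neither step disconnects the graph or raises the maximum degree. In the final graph $F$, every nonterminal is a cut vertex of degree at least three. We may assume that $F$ has at least two vertices.

Consider the tree whose nodes are the vertices and the blocks of $F$, with each vertex joined to the blocks containing it. Its leaves are the non-cut vertices, so there are at most $|B|$ of them. The degrees of its nodes of degree at least three therefore sum to at most $3|B|$.

Each nonterminal lies in at least three blocks, or in a block with at least three vertices. Either way, it is incident to a tree edge having an end of degree at least three. Different nonterminals are incident to different tree edges, so there are at most $3|B|$ nonterminals. ∎

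## 7 Algorithm for Cycle Packing

Let $G$ be connected, $b$-local and $H$-free. Order its classes by Lemma 8, and let $\Gamma$ and $c$ be as in Section 5. We process the classes from $X_N$ down to $X_1$, so that the unprocessed set $O_i$ stays connected.

### 7.1 Dynamic Programming

**Subproblems.** An *$i$-partial solution* is a set $S$ of edges, each with an end in $I_i$, such that

- every vertex of $I_i$ is incident to zero or two edges of $S$, and
- every class is incident to at most $2c$ edges of $S$.

Let $S[I_i]$ be the graph formed by $V(S)\cap I_i$ and the edges of $S$ inside $I_i$. Its components are cycles and paths, where a path may be a single vertex. Let $\Lambda$ be the set of edges of $S$ between $I_i$ and $O_i$. Each path is incident to exactly two edges of $\Lambda$, and pairing these defines a perfect matching $M$ on $\Lambda$. The *signature* of $S$ is $(\Lambda,M)$, and its *value* is
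$$\operatorname{val}_i(S)=\#\{\text{cycles of }S[I_i]\}+\sum_{j\ge i}\nu\big(G[X_j\setminus V(S)]\big).$$

By Lemma 10, a $1$-partial solution yields in polynomial time a packing whose size is its value. Let $S_i^*$ be the set of edges of inter-class cycles of $\Gamma$ with an end in $I_i$. By Lemma 11 it is an $i$-partial solution. Moreover, $S^*_{N+1}=\emptyset$ and $\operatorname{val}_1(S_1^*)=\nu(G)$.

**Relation of the subproblems.** An *extension at $i$* is a set of at most $2c$ edges, each joining $X_i$ to $X_1\cup\dots\cup X_i$. There are $n^{O(1)}$ extensions, and $S_i^*\setminus S_{i+1}^*$ is one of them.

**Lemma 17.** *Let $S$ be an $(i+1)$-partial solution and $A$ an extension at $i$. The signature of $S$ and the set $A$ determine whether $S\cup A$ is an $i$-partial solution. If it is, they also determine its signature and $\operatorname{val}_i(S\cup A)-\operatorname{val}_{i+1}(S)$. All of this is computable in polynomial time.*

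*Proof.* Let $(\Lambda,M)$ be the signature of $S$. No edge of $A$ meets $I_{i+1}$, and the edges of $S\cup A$ meeting $X_1\cup\dots\cup X_i$ are exactly those of $\Lambda\cup A$. This settles both conditions and determines $X_i\cap V(S\cup A)$. Lemma 10 then gives the new term of the sum. The new paths and cycles are found by following the edges of $\Lambda\cup A$ and using $M$ to pass through $I_{i+1}$. ∎

### 7.2 Analysis of the Pairings

**Lemma 18.** *For each $i$, one can compute in $2^{O(\sqrt n)}$ time a list that contains the signature of $S_i^*$.*

*Proof.* For $i\in\{1,N+1\}$ the signature is empty, so let $1<i\le N$. We enumerate all sets $\Lambda$ of edges between $I_i$ and $O_i$ with at most $2c$ edges at each class. Two touching classes $X,Y$ on opposite sides offer at most $((|X|+1)(|Y|+1))^{2c}$ choices. By Lemma 8, the total number of choices is at most
$$\prod_{X\in\partial_i}(|X|+1)^{2c\Delta}=2^{O(\sqrt n)}.$$

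Let $B$ be the set of classes in $O_i$ that touch $I_i$. Then $1\le|B|\le|\partial_i|=O(\sqrt n)$. Apply Lemma 16 to $Q[\{X_1,\dots,X_{i-1}\}]$ with terminals $B$ to obtain a guide $F$. Since classes are connected, we obtain a model of $F$ in $G[O_i]$ whose sets are unions of classes.

For each enumerated $\Lambda$, form $F_\Lambda$ by adding one leaf for every $e\in\Lambda$. This leaf is attached to the vertex of $F$ whose set contains the end of $e$ in $O_i$. The graph $F_\Lambda$ is connected and has at most $(4+2c)|B|$ vertices. We apply Lemma 15 to it, with constants $a,D$ fixed below, and list $(\Lambda,M)$ for every resulting perfect matching $M$ of the added leaves. This takes $2^{O(\sqrt n)}$ time.

Now let $(\Lambda,M)$ be the signature of $S_i^*$. The graph $F_\Lambda+M$ has maximum degree at most $\Delta+2c$. It remains to prove that it is $a$-separable for a constant $a$.

In $G$, contract each set of the model of $F$ to a *guide vertex*, contract each path component of $S_i^*[I_i]$ to a *path vertex*, and delete all other vertices. The resulting graph $J$ is $H$-free. We claim that any $s$ vertices of $J$ span $O(s)$ edges.

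- A guide vertex has at most $\Delta$ guide neighbors.
- A guide vertex contains at most one class that touches $I_i$. By Lemmas 4 and 11, it therefore has at most $c\Delta$ path neighbors.
- By Lemma 13, any $s$ path vertices span $O(s)$ edges.

This proves the claim. Blow up each path vertex of $J$ to two adjacent vertices. The new graph is $H$-free by Lemma 6, and any $s$ of its vertices still span $O(s)$ edges. It contains $F_\Lambda+M$ as a subgraph: map the two leaves paired by a path to the two copies of its path vertex. Lemma 7 now provides the constant $a$, and we take $D=\Delta+2c$. ∎

### 7.3 The Complete Algorithm

**Theorem 19.** *A maximum packing of a $b$-local $H$-free graph can be computed in $2^{O(\sqrt n)}$ time.*

*Proof.* We treat each component separately. Start with the empty $(N+1)$-partial solution. For $i=N,\dots,1$, combine every stored $(i+1)$-partial solution with every extension at $i$. For each signature in the list of Lemma 18, store one $i$-partial solution of largest value among those produced. This takes $2^{O(\sqrt n)}$ time.

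We claim that stage $i$ stores a solution with the signature of $S_i^*$ and with value at least $\operatorname{val}_i(S_i^*)$. This holds for $i=N+1$. Given such a solution at stage $i+1$, extend it by $S_i^*\setminus S_{i+1}^*$. By Lemma 17, the result has the required signature and value, and by Lemma 18 that signature is listed. At stage $1$ we obtain a packing of size $\nu(G)$. ∎

*Proof of Theorem 1.* Compute the reduction $G'$ in $O(n+m)$ time. If $|V(G')|\ge\lambda k$, then $\nu(G)\ge k$ by Lemma 14. Otherwise Theorem 19 determines $\nu(G')=\nu(G)$ in $2^{O(\sqrt k)}$ time.

To find the cycles, call a graph *small* if its reduction has fewer than $\lambda(k+1)$ vertices. If $G$ is small, solve $G'$ and lift the packing. Otherwise let $G_j$ be the subgraph induced by the first $j$ vertices of $G$, which is again $b$-local and $H$-free. Since $G_0$ is small and $G_n$ is not, binary search with $O(\log n)$ reductions finds a $j$ such that $G_j$ is small and $G_{j+1}$ is not. By Lemma 14, $\nu(G_j)\ge\nu(G_{j+1})-1\ge k$. We solve the reduction of $G_j$ and lift the packing. ∎

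Corollary 2 follows from Theorem 1 and Observation 3.

## References

1. S. An and E. Oh. ETH-tight algorithm for cycle packing on unit disk graphs. SoCG 2024. arXiv:2403.11426.
2. S. An and E. Oh. Feedback vertex set on geometric intersection graphs. ISAAC 2021.
3. S. An, K. Cho, L. Jang, B. Jung, Y. Lee, E. Oh, D. Shin, H. Shin and C. Song. Dynamic parameterized problems on unit disk graphs. arXiv:2409.13403.
4. M. de Berg, H. L. Bodlaender, S. Kisfaludi-Bak, D. Marx and T. C. van der Zanden. A framework for ETH-tight algorithms and lower bounds in geometric intersection graphs. SIAM J. Comput., 2020.
5. D. K. Blandford, G. E. Blelloch and I. A. Kash. Compact representations of separable graphs. SODA 2003.
6. H. L. Bodlaender, E. Penninkx and R. B. Tan. A linear kernel for the $k$-disjoint cycle problem on planar graphs. ISAAC 2008.
7. M. Cygan, J. Nederlof, M. Pilipczuk, M. Pilipczuk, J. M. M. van Rooij and J. O. Wojtaszczyk. Solving connectivity problems parameterized by treewidth in single exponential time. FOCS 2011.
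8. J. Davies, P. Rzążewski, J. Spalding-Jamieson and B. Walczak. Revisiting separators in string graphs, region intersection graphs, and induced-minor-free graphs. arXiv:2610.23792.
9. D. Dereniowski. From pathwidth to connected pathwidth. SIAM J. Discrete Math., 2012.
10. F. Dorn, F. V. Fomin and D. M. Thilikos. Catalan structures and dynamic programming in $H$-minor-free graphs. J. Comput. Syst. Sci., 2012.
11. Z. Dvořák and S. Norin. Small graph classes and bounded expansion. J. Combin. Theory Ser. B, 2010.
12. Z. Dvořák and S. Norin. Treewidth of graphs with balanced separations. J. Combin. Theory Ser. B, 2019.
13. F. V. Fomin, D. Lokshtanov and S. Saurabh. Bidimensionality and geometric graphs. SODA 2012.
14. F. V. Fomin, D. Lokshtanov, F. Panolan, S. Saurabh and M. Zehavi. Finding, hitting and packing cycles in subexponential time on unit disk graphs. ICALP 2017.
15. F. V. Fomin, D. Lokshtanov, F. Panolan, S. Saurabh and M. Zehavi. Decomposition of map graphs with applications. ICALP 2019.
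16. R. J. Kang and T. Müller. Sphere and dot product representations of graphs. Discrete Comput. Geom., 2012.
17. T. Korhonen. A single-exponential time 2-approximation algorithm for treewidth. FOCS 2021.
18. T. Korhonen and D. Lokshtanov. Induced-minor-free graphs: separator theorem, subexponential algorithms, and improved hardness of recognition. SODA 2024.
19. R. J. Lipton and R. E. Tarjan. Applications of a planar separator theorem. SIAM J. Comput., 1980.
20. D. Lokshtanov, A. E. Mouawad, S. Saurabh and M. Zehavi. Packing cycles faster than Erdős–Pósa. SIAM J. Discrete Math., 2019.
21. D. Lokshtanov, F. Panolan, S. Saurabh, J. Xue and M. Zehavi. Vertex deletion on $H$-induced-minor-free graphs: subexponential FPT algorithms and approximation schemes. arXiv:2611.09071.
22. M. Marin, J.-F. Raymond and R. Watrigant. Robust algorithms for path and cycle problems in geometric intersection graphs. arXiv:2512.03843.
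23. H. Molter. Running-time lower bounds under FPT ≠ W[1]. arXiv:2611.26080.
24. E. R. van Kampen. Komplexe in euklidischen Räumen. Abh. Math. Sem. Univ. Hamburg, 1933.
25. After ETH: Directed Hamiltonicity in subexponential time. arXiv:2612.06420.

## Appendix A. Disks of Arbitrary Radii

Feedback Vertex Set can be solved in $2^{\widetilde O(k^{2/3})}n^{O(1)}$ time on all $H$-free graphs [21], so one may hope to drop locality from Theorem 1. The reduction below shows that a $2^{O(k^{1-\varepsilon})}n^{O(1)}$-time algorithm for Cycle Packing on disk graphs, with $0<\varepsilon<1$, would decide CNF formulas of length $s$ in $2^{O(s^{1-\varepsilon})}$ time. This holds even if the disks are given.

**Theorem 20.** *From a CNF formula with $s$ occurrences of literals, one can construct in polynomial time $3k\le6s$ disks whose intersection graph has $k$ vertex-disjoint cycles if and only if the formula is satisfiable.*

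*Proof.* Let the formula have $p$ variables and clauses $K_1,\dots,K_q$. We may assume that every variable occurs, that no clause is empty, and that no variable occurs twice in a clause. Put $k=p+s$. Every vertex of our graph receives a *level*.

**Small vertices.** For a variable occurring in $K_{j_1},\dots,K_{j_t}$, with $j_1<\dots<j_t$, take a cycle on $2t+2$ vertices. Label its two perfect matchings *true* and *false*. We assign levels by growing an arc, starting from one vertex of level $1$.

At step $i=1,\dots,t$ the arc has $2i-1$ vertices, so the two edges leaving it have different labels. Extend the arc along the edge whose label satisfies $K_{j_i}$, and give the new vertex level $2j_i$. Then add one more vertex, of level $2j_i+1$. The final vertex of the cycle gets level $2q+2$.

An arc with $2i-1$ vertices meets $i$ edges of either matching. The arc with $2i$ vertices, for $i\le t$, meets $i$ edges of the matching that satisfies $K_{j_i}$ and $i+1$ edges of the other. There are $2k$ small vertices in total.

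**Large vertices.** Add a clique of $k$ vertices: $p$ of level $1$ and, for each $j$, $|K_j|-1$ of level $2j$ and one of level $2j+1$. A large vertex of level $h$ is adjacent to exactly the small vertices of level at least $h$.

**Correctness.** The graph has $3k$ vertices, so $k$ disjoint cycles must partition it into triangles. No triangle has three small vertices, so each has exactly one large vertex. The edges between small vertices in these triangles form a perfect matching, that is, a truth assignment.

Give an edge the smaller of the levels of its ends. It forms a triangle with a large vertex exactly when the level of that vertex is no greater than its own. Let $e_h$ count the matching edges of level at most $h$, and let $g_h$ count the large vertices of level at most $h$. By sorting, the matching extends to a partition into triangles if and only if $e_h\le g_h$ for all $h$.

For every assignment we have $e_{2q+2}=g_{2q+2}=k$ and
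$$e_{2j-1}=g_{2j-1}=p+\sum_{i<j}|K_i|\qquad(1\le j\le q+1).$$
For $1\le j\le q$, the difference $e_{2j}-e_{2j-1}$ is the number of false literals of $K_j$, while $g_{2j}-g_{2j-1}=|K_j|-1$. So all the inequalities hold exactly when every clause is satisfied.

**Realization by disks.** Two disks of radii $\rho^2$ and $\sigma^2$ that touch the $x$-axis from below, at $x$ and $x'$, intersect exactly when $|x-x'|\le2\rho\sigma$. A cycle of length $r\ge4$ is therefore realized by

- $r-2$ disks of radius $1$ touching at $0,\frac32,\dots,z$, where $z=\frac32(r-3)$, and
- two disks of radius $r^2$ touching at $1-2r$ and $z+2r-1$.

Place these configurations far apart, by integer translations, within $|x|\le W$ for some $W=s^{O(1)}$. No two disks are tangent, and all coordinates are polynomially bounded multiples of $\frac12$. Hence there is a $\delta=s^{-O(1)}$ with $(2q+2)\delta\le1$ such that raising each disk of level $h$ by $h\delta$ changes no adjacency. Raise them in this way.

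Represent a large vertex of level $h$ by the disk of radius $2W^2/\delta$ with lowest point $(0,(h-\frac12)\delta)$. It misses every small disk of level below $h$, and it contains the top point of every small disk of level at least $h$. The large disks intersect pairwise, so we obtain the required graph. ∎
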